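\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\newcommand{\vr}{\overrightarrow{r}}
\newcommand{\rv}{\overleftarrow{r}}
\newcommand{\vs}{\overrightarrow{s}}
\newcommand{\sv}{\overleftarrow{s}}
\newcommand{\vt}{\overrightarrow{t}}
\newcommand{\tv}{\overleftarrow{t}}
\newcommand{\vU}{\vec U}
\newcommand{\cP}{\mathcal P}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Separations with a smallest side:\\ a short proof of the canonical tangle-tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of the canonical tangle-tree theorem of Diestel, Hundertmark and Lemanczyk, for robust sets of profiles in submodular universes of separations. All the separations of a given order are chosen at once, by preferring those with a small side.

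For tangles in graphs and matroids the whole construction is a single step. Choose, for every two tangles, the separations that distinguish them efficiently and have a side as small as possible. These separations are nested.
\end{abstract}

\section{Introduction}\label{sec:intro}

Robertson and Seymour~\cite{GMX} showed that the tangles of a finite graph are arranged like the nodes of a tree. There is a nested set of separations which contains, for any two tangles that can be told apart at all, a separation of least order that does so. Geelen, Gerards and Whittle~\cite{GGW} proved the same for matroids. Both constructions involve arbitrary choices. For $k$-blocks, Carmesin, Diestel, Hundertmark and Stein~\cite{CDHS} found one that is \emph{canonical}: its result is invariant under the automorphisms of the graph.

Diestel, Hundertmark and Lemanczyk then proved a canonical theorem that covers all these settings. It is stated for profiles, which generalize both tangles and blocks; the definitions are in Section~\ref{sec:defs}.

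\begin{THM}\label{main}{\rm\cite[Theorem~3.6]{DHL}}
Let $\vU$ be a finite submodular universe of separations. To every robust set $\cP$ of profiles in~$\vU$ one can assign a nested set $T(\cP)\sub U$ so that:
\begin{enumerate}[label=\rm(\roman*)]\itemsep0pt
\item any two distinguishable profiles in $\cP$ are distinguished efficiently by an element of~$T(\cP)$;
\item each element of $T(\cP)$ distinguishes two profiles in $\cP$ efficiently;
\item $T(\cP^\alpha)=T(\cP)^\alpha$ for all automorphisms $\alpha$ of~$\vU$;
\item $T(\cP)$ is a regular tree set if the profiles in $\cP$ are regular.
\end{enumerate}
\end{THM}

Our aim is to give a simpler proof of this theorem. Its difficulty lies in the ties between crossing separations of the same order. If these may be broken arbitrarily, short proofs are known~\cite{Carmesin,EKT1}, and one can also remove the ties by making the order function injective~\cite{vBD}. Statement~(iii) allows neither.

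The known canonical proofs deal with ties in one of two ways. The first is by a recursion within each order, which strips off extremal separations, discards what is no longer usable, and starts again. This is the method of~\cite{CDHH,DHL} and, in a shorter and more abstract form, of the canonical splinter lemma of Elbracht, Kneip and Teegen~\cite{EKT1}. The second is to minimize crossing numbers. This is done order by order in~\cite{EKT2}, and in a single step by Carmesin and Kurkofka~\cite{CK}. It needs an inequality for the crossing numbers of opposite corners, and a case analysis of which corners distinguish which profiles. The one-step construction works for tangles in graphs and matroids, but not for all robust profiles (Example~\ref{ex}).

We break ties by \emph{size}, which the reader may think of as the cardinality of the smaller side of a separation. If two separations cross, then of any two opposite corners one is smaller than \emph{both} of them. This is immediate from the definition. And since the corner improves on both separations, we need not find out which of the two it can replace. So the inner recursion, the inequality and the case analysis all disappear, and what remains is the following rule:

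\begin{quote}\em
For every two profiles, choose the smallest among the separations that distinguish them efficiently and are nested with all the chosen separations of lower order.
\end{quote}

For tangles we can even omit the reference to lower orders. The proof of the following theorem uses no induction and counts no crossings.

\begin{THM}\label{tangles}
For every two distinguishable tangles of a finite graph or matroid choose, among the separations $\{A,B\}$ that distinguish them efficiently, all those with $\min\{|A|,|B|\}$ minimum. Then the chosen separations are nested.
\end{THM}

What is new here, as far as we know, is the use of size to settle all ties at once, and with it Theorem~\ref{tangles}. Lemmas~\ref{fish} and~\ref{unequal}, and the way they are used to avoid separations of lower order, are taken from~\cite{DHL}. Lemma~\ref{basic} is standard. Lemma~\ref{equal} adds submodularity to an observation in the proof of \cite[Lemma~3.1]{DHL}; finer statements of this kind appear in~\cite{EKT1,EKT2,CK}. We include proofs of all of these. Our rule also has relatives for edge cuts. Gabow's minimum cuts with a minimal side~\cite{Gabow} are nested when their source is fixed \cite[Lemma~5.2]{AKT}, and cuts with small sides are used to build cut trees in~\cite{HHW}.

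Section~\ref{sec:defs} provides the definitions and two facts about corners. Theorem~\ref{main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:appl} we prove Theorem~\ref{tangles}, deduce the decomposition theorems for graphs and matroids, and show why the general rule has to mention lower orders.

\section{Separations, their sizes, and profiles}\label{sec:defs}

\subsection{Universes of separations}

A \emph{universe of separations} is a lattice $(\vU,\le,\lor,\land)$ with an order-reversing involution $\vs\mapsto\vs^*=\sv$. Thus, $(\vr\lor\vs)^*=\rv\land\sv$. The sets $s=\{\vs,\sv\}$ are its \emph{separations}, $U$~is the set of these, and $\vs,\sv$ are the \emph{orientations} of~$s$. Terms and notation introduced for separations will also be applied to their orientations.

The universe is \emph{submodular} if every separation has a real \emph{order} $|s|\ge0$ and
$$|\vr\lor\vs|+|\vr\land\vs|\le|r|+|s|$$
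for all $\vr,\vs\in\vU$. Its \emph{automorphisms} are the lattice automorphisms that preserve inverses and orders. From now on, $\vU$~is a finite submodular universe.

Two separations $r,s$ are \emph{nested} if some (equivalently, each) orientation of~$r$ is comparable with an orientation of~$s$. If not, they \emph{cross}. A set is \emph{nested} if no two of its elements cross. We call $\vs$ \emph{small} if $\vs\le\sv$. A \emph{regular tree set} is a nested set of separations none of which has a small orientation.%
\footnote{In \cite{DHL} a tree set must also have no trivial or degenerate elements. These are small, so the definitions agree.}

\subsection{Corners and their sizes}

The \emph{corners} of two crossing separations $r,s$ are the separations underlying $\vr\land\vs$ or $\vr\lor\vs$, for any orientations of $r$ and~$s$. For each choice of orientations, the corners $\vr\land\vs$ and $\vr\lor\vs$ are \emph{opposite}. Every corner is nested with both $r$ and~$s$, and hence differs from both.

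\begin{Lem}\label{fish}
If $t$ is nested with two crossing separations $r$ and~$s$, then $t$ is nested with their corners.
\end{Lem}

\begin{proof}
Write the corner as $\vr\land\vs$. If $t$ has an orientation above $\vr$ or above~$\vs$, we are done. Otherwise it has an orientation $\vt\le\vr$ and an orientation below~$\vs$. The latter is not~$\tv$, since that would give $\sv\le\vt\le\vr$. So $\vt\le\vr\land\vs$.
\end{proof}

Let $h(\vs)$ be the number of all $\vt\in\vU$ with $\vt\le\vs$. The \emph{size} of $s$ is
$$\min\{\,h(\vs),\,h(\sv)\,\}.$$
Sizes are preserved by automorphisms. The next lemma, which is the key to our proof, uses nothing about~$h$ except that it is strictly increasing.

\begin{Lem}\label{size}
Of any two opposite corners of crossing separations $r$ and~$s$, one has smaller size than both $r$ and~$s$.
\end{Lem}

\begin{proof}
Let $\vr\land\vs$ and $\vr\lor\vs$ be the two corners. They remain the same if we exchange $\vr$ with~$\vs$, or invert both. So we may assume that $h(\vr)$ is least among $h(\vr),h(\rv),h(\vs),h(\sv)$. As $r$ and $s$ cross we have $\vr\land\vs<\vr$, and hence $h(\vr\land\vs)<h(\vr)$.
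\end{proof}

\subsection{Profiles}

A \emph{$k$-profile} is a set $P$ which consists of exactly one orientation of each separation of order~$<k$ and satisfies the following two conditions:
\begin{align}
&\text{if $\vr<\vs\in P$ and $r\ne s$, then $\rv\notin P$;}\tag{C}\\
&\text{if $\vr,\vs\in P$, then $(\vr\lor\vs)^*\notin P$.}\tag{P}
\end{align}
A \emph{profile} in $\vU$ is a $k$-profile for some~$k$. So a profile that orients~$s$ also orients every separation of order at most~$|s|$. It is \emph{regular} if it contains no inverse of a small separation.

A separation \emph{distinguishes} two profiles $P,P'$ if they contain different orientations of it. If there is such a separation, $P$ and~$P'$ are \emph{distinguishable}, and $\kappa(P,P')$ is the least order of one. Those of this order distinguish $P$ and~$P'$ \emph{efficiently}; we write $E(P,P')$ for the set of them.

A profile $P$ is \emph{robust} if the following holds for all $\rv\in P$ and $s\in U$:
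\begin{equation}
\text{$P$ does not contain both $\vr\land\vs$ and $\vr\land\sv$ if both have order $<|r|$.}\tag{R}
\end{equation}
Theorem~\ref{main} assumes less. Given a set $\cP$ of profiles, call any two distinguishable elements $P,P'$ of~$\cP$ a \emph{pair}, of \emph{order} $\kappa(P,P')$, and let $m$ be the largest order of a pair. The set $\cP$ is \emph{robust} if (R) holds whenever $P,P'$ is a pair, $\rv\in P$ has order at most $\kappa(P,P')$, and $|s|\le m$.%
\footnote{This spells out the definition in~\cite{DHL}, except that we allow $\cP$ to contain indistinguishable profiles. Every set that is robust in the sense of~\cite{DHL} is robust in ours.}

\section{The tangle-tree theorem for profiles}\label{sec:proof}

\subsection{Corners of efficient separations}

Our three lemmas find corners that distinguish profiles efficiently. The second and third follow from the first by submodularity.

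\begin{Lem}\label{basic}
Let $r$ cross $s\in E(Q,Q')$, and let $\vr,\vs\in Q$. Then $|\vr\lor\vs|\ge|s|$, and if equality holds then $\vr\lor\vs\in E(Q,Q')$.
\end{Lem}

\begin{proof}
Suppose that $|\vr\lor\vs|\le|s|$. Then both profiles orient this corner. By~(P) it lies in~$Q$. By (C) and $\sv\in Q'$, it does not lie in~$Q'$. So it distinguishes $Q$ from~$Q'$, and both assertions follow since $|s|=\kappa(Q,Q')$.
\end{proof}

\begin{Lem}\label{unequal}
Let $P,P'$ and $Q,Q'$ be pairs in a robust set of profiles. If $r\in E(P,P')$ and $s\in E(Q,Q')$ cross and $|r|<|s|$, then one of their corners lies in $E(Q,Q')$.
\end{Lem}

\begin{proof}
As $|r|<\kappa(Q,Q')$, some orientation $\vr$ of $r$ lies in both $Q$ and~$Q'$. Hence Lemma~\ref{basic} applies to both $\vr\lor\vs$ and $\vr\lor\sv$. If neither lies in $E(Q,Q')$, both have order~$>|s|$. By submodularity, $\vr\land\vs$ and $\vr\land\sv$ then have order $<|r|=\kappa(P,P')$. Assume that $\rv\in P$ and $\vr\in P'$. By~(C) these two corners lie in~$P'$, and since their order is too low to distinguish $P'$ from~$P$, they lie in~$P$. This contradicts~(R).
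\end{proof}

\begin{Lem}\label{equal}
If $r\in E(P,P')$ and $s\in E(Q,Q')$ cross and $|r|=|s|$, then two opposite corners of $r$ and~$s$ lie in $E(P,P')\cup E(Q,Q')$.
\end{Lem}

\begin{proof}
All four profiles orient $r$ and~$s$, and some two of them disagree on both. Indeed, if $P$ and $P'$ agree on~$s$, then $Q$ or~$Q'$ disagrees with both of them on~$s$, and with one of them on~$r$.

So let $\vr,\vs$ lie in one of the four profiles and $\rv,\sv$ in another. Lemma~\ref{basic} applies to each of the four, since $r$ and $s$ play symmetric roles. It shows that $\vr\lor\vs$ and $\rv\lor\sv=(\vr\land\vs)^*$ have order at least $|r|=|s|$. By submodularity we have equality for both, so the lemma puts both in $E(P,P')\cup E(Q,Q')$.
\end{proof}

\subsection{Choosing the tree set}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
We choose separations in rounds, one round for each order~$k$ of a pair in~$\cP$, with $k$ increasing. Let $N$ be the set of separations chosen before round~$k$. A \emph{candidate} for a pair $Q,Q'$ of order~$k$ is an element of $E(Q,Q')$ that is nested with all of~$N$. In round~$k$ we choose, for every pair of order~$k$, all its candidates of minimum size. Let $T(\cP)$ be the set of all the chosen separations.

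Assuming inductively that $N$ is nested, we prove two claims.

\medskip\noindent
\emph{Every pair $Q,Q'$ of order~$k$ has a candidate.}
Pick $s\in E(Q,Q')$ crossing as few elements of $N$ as possible, and suppose that it crosses some $r\in N$. As $|r|<k$, Lemma~\ref{unequal} yields a corner of $r$ and~$s$ in $E(Q,Q')$. This corner is nested with~$r$. By Lemma~\ref{fish} it is also nested with every $t\in N$ that is nested with~$s$, because $t$ is nested with~$r$. This contradicts the choice of~$s$.

\medskip\noindent
\emph{The separations chosen in round~$k$ are nested.}
Suppose that $r$, chosen for $P,P'$, crosses~$s$, chosen for $Q,Q'$. Consider the two opposite corners from Lemma~\ref{equal}. By Lemma~\ref{fish} they are nested with all of~$N$, so each is a candidate for $P,P'$ or for $Q,Q'$. By Lemma~\ref{size}, one of them has smaller size than both $r$ and~$s$. This contradicts the choice of $r$ or of~$s$.

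\medskip
By the second claim and the definition of a candidate, the chosen separations are still nested after round~$k$. So $T(\cP)$ is nested. The first claim gives~(i), and (ii) holds by construction. Automorphisms preserve order, size and nestedness, so $\alpha$ maps the separations chosen for~$\cP$ in each round to those chosen for~$\cP^\alpha$; this is~(iii). Finally, by~(ii), each orientation of an element of $T(\cP)$ has its inverse in some profile from~$\cP$. If these profiles are regular it cannot be small, which proves~(iv).
\end{proof}

We remark that finiteness is tacit in \cite[Theorem~3.6]{DHL}, whose proof rests on a theorem about finite separation systems. It is enough that there are only finitely many separations of order at most~$m$: just let $h$ count only those.

\section{Tangles and blocks in graphs and matroids}\label{sec:appl}

\subsection{Distinguishing tangles in one step}

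The oriented separations of a graph $G$ on $V$ are the pairs $(A,B)$ of vertex sets with $G[A]\cup G[B]=G$, of order $|A\cap B|$. Those of a matroid on~$V$ with rank function~$\rho$ are the pairs $(A,B)$ with $B=V\sm A$, of order $\rho(A)+\rho(B)-\rho(V)+1$. In both cases they form a submodular universe, in which $(A,B)^*=(B,A)$, and $(A,B)\le(C,D)$ means that $A\sub C$ and $B\supseteq D$. Infima are given by $(A,B)\land(C,D)=(A\cap C,B\cup D)$.

Three separations $(A_i,B_i)$, not necessarily distinct, \emph{cover} the graph if $\bigcup_i G[A_i]=G$, and the matroid if $\bigcup_i A_i=V$. A \emph{$k$-tangle} consists of one orientation of each separation of order~$<k$ and contains no covering triple. (For matroids there is a further axiom, which we shall not need.) Tangles are regular profiles, since any violation of (C), (P) or regularity yields a covering triple. They are also robust, in a strong sense:
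\begin{equation}
\text{no tangle contains all of $\rv$, $\vr\land\vs$ and $\vr\land\sv$.}\tag{R$^+$}
\end{equation}
Indeed, these three separations always form a covering triple.

\begin{proof}[\bf Proof of Theorem~\ref{tangles}]
Define sizes by the function $h(A,B):=|A|-|B|$. This is strictly increasing, so Lemma~\ref{size} holds for it. As $|A|+|B|$ is constant on the separations of any given order, we have chosen precisely the elements of minimum size from each set $E(P,P')$.

Suppose that $r$, chosen for $P,P'$, crosses~$s$, chosen for $Q,Q'$. By Lemma~\ref{size} we have a contradiction as soon as we find two opposite corners in $E(P,P')\cup E(Q,Q')$. If $|r|=|s|$, these exist by Lemma~\ref{equal}.

So let $|r|<|s|$, with $\vr\in Q\cap Q'\cap P'$ and $\rv\in P$ say. By Lemma~\ref{basic} and submodularity, $\vr\land\vs$ and $\vr\land\sv$ have order at most~$|r|$. Both lie in~$P'$ by~(C), but by~(R$^+$) one of them, say $\vr\land\vs$, does not lie in~$P$. Hence $\vr\land\vs$ has order~$|r|$ and lies in $E(P,P')$. Then $|\vr\lor\vs|\le|s|$ by submodularity, so $\vr\lor\vs\in E(Q,Q')$ by Lemma~\ref{basic}.
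\end{proof}

\subsection{Blocks and tree-decompositions}

A \emph{$k$-block} of a graph is a maximal set $b$ of at least $k$ vertices no two of which can be separated by deleting fewer than $k$ other vertices. The separations $(A,B)$ of order~$<k$ with $b\sub B$ form a regular profile. We identify blocks with their profiles.

To pass from separations to tree-decompositions we use a standard translation \cite{CDHS,TreeSets}, stated for both graphs and matroids in \cite[Section~4]{DHL}. Every regular tree set of separations of a finite graph or matroid is the set of separations associated with the edges of some tree-decomposition. If the tree set is invariant under the automorphisms of the graph or matroid, the decomposition can be chosen \emph{canonical}, that is, so that these automorphisms act on its tree.

\begin{cor}{\rm\cite[Theorems 3 and~4]{DHL}}
The distinguishable tangles and robust blocks of a finite graph can all be distinguished efficiently by one canonical tree-decomposition. So can the distinguishable tangles of a finite matroid.
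\end{cor}

\begin{proof}
The profiles in question are regular, and they form a robust set that is invariant under automorphisms. Apply Theorem~\ref{main} and translate. For tangles alone, Theorem~\ref{tangles} can be used instead.
\end{proof}

It remains to explain why the proof of Theorem~\ref{main} proceeds in rounds. Once robust blocks are present, the rule of Theorem~\ref{tangles} can choose crossing separations. So can the one-step rule of~\cite{CK}, if we transfer it to profiles by choosing from each set $E(P,P')$ the separations that cross the fewest elements of the union of these sets.

\begin{Ex}\label{ex}
Take complete graphs on sets $X_1,X_2,X_3$ of 13 vertices each, where $|X_1\cap X_2|=|X_2\cap X_3|=3$ and $X_1\cap X_3=\emptyset$. Add a vertex~$v$ adjacent to one vertex $x\in X_1\sm X_2$ and to two vertices $y,z\in X_3\sm X_2$. Let $V$ be the vertex set of this graph, and $b:=\{v,x,y,z\}$. Each $X_i$ induces a 5-tangle~$Q_i$, which orients every separation of order~$<5$ towards the side containing~$X_i$.

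A separation of order~$<5$ that distinguishes two of the $Q_i$ has $X_1$ and~$X_3$ on different sides. Its separator contains $X_1\cap X_2$ or $X_2\cap X_3$, and meets both paths $xvy$ and~$xvz$. So it is one of the following, all of order~4:
\begin{align*}
s_1&=\{X_1+v,\ (X_2\cup X_3)+v\},& t_1&=\{X_1,\ (X_2\cup X_3)+v+x\},\\
s_2&=\{(X_1\cup X_2)+v,\ X_3+v\},& t_2&=\{X_1\cup X_2,\ X_3+v+x\}.
\end{align*}
The only separation of order~$<4$ that does not have $V$ as a side is $r=\{b,V-v\}$. Hence $b$ is a 4-block, and its profile~$P$ satisfies $E(P,Q_i)=\{r\}$ for all~$i$.

This profile is robust. For suppose that $(B,A)\in P$ and a separation $\{C,D\}$ violate~(R). The two corners in~(R) have order at most~2 and lie in~$P$, so they are $(A\cap C,V)$ and $(A\cap D,V)$, with $|A\cap C|,|A\cap D|\le2$. But $b\sub A$, and $C$ or~$D$ contains the ends of two of the three edges at~$v$, a contradiction.

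Among $r,s_1,s_2,t_1,t_2$, the crossing pairs are $\{r,s_1\}$, $\{r,s_2\}$ and $\{s_1,t_2\}$. In $E(Q_2,Q_3)=\{s_2,t_2\}$, therefore, $s_2$~has the smallest side and also the minimum number of crossings. So both one-step rules choose~$s_2$, although they have to choose $r$ as well. The proof of Theorem~\ref{main} chooses $r$ in its first round, and then $t_1$ and~$t_2$.
\end{Ex}

\begin{thebibliography}{99}\small

\bibitem{AKT} A.~Abboud, R.~Krauthgamer and O.~Trabelsi, APMF $<$ APSP? Gomory-Hu tree for unweighted graphs in almost-quadratic time, arXiv:2106.02981 (2021).

\bibitem{vBD} H.~von Bergen and R.~Diestel, Tangle structure trees II: trees of tangles and tangle-tree duality, arXiv:2603.17756 (2026).

\bibitem{Carmesin} J.~Carmesin, A short proof that every finite graph has a tree-decomposition displaying its tangles, \emph{European J. Combin.} 58 (2016), 61--65.

\bibitem{CDHH} J.~Carmesin, R.~Diestel, M.~Hamann and F.~Hundertmark, Canonical tree-decompositions of finite graphs I. Existence and algorithms, \emph{J. Combin. Theory Ser.~B} 116 (2016), 1--24.

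\bibitem{CDHS} J.~Carmesin, R.~Diestel, F.~Hundertmark and M.~Stein, Connectivity and tree structure in finite graphs, \emph{Combinatorica} 34 (2014), 11--46.

\bibitem{CK} J.~Carmesin and J.~Kurkofka, Entanglements, \emph{J. Combin. Theory Ser.~B} 164 (2024), 17--28.

\bibitem{TreeSets} R.~Diestel, Tree sets, \emph{Order} 35 (2018), 171--192.

\bibitem{DHL} R.~Diestel, F.~Hundertmark and S.~Lemanczyk, Profiles of separations: in graphs, matroids, and beyond, \emph{Combinatorica} 39 (2019), 37--75; arXiv:1110.6207.

\bibitem{EKT1} C.~Elbracht, J.~Kneip and M.~Teegen, Trees of tangles in abstract separation systems, \emph{J. Combin. Theory Ser.~A} 180 (2021), 105425; arXiv:1909.09030.

\bibitem{EKT2} C.~Elbracht, J.~Kneip and M.~Teegen, Trees of tangles in infinite separation systems, \emph{Math. Proc. Cambridge Philos. Soc.} 173 (2022), 297--327; arXiv:2005.12122.

\bibitem{Gabow} H.~N.~Gabow, Applications of a poset representation to edge connectivity and graph rigidity, \emph{Proc. 32nd FOCS} (1991), 812--821.

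\bibitem{GGW} J.~Geelen, B.~Gerards and G.~Whittle, Tangles, tree-decompositions and grids in matroids, \emph{J. Combin. Theory Ser.~B} 99 (2009), 657--667.

\bibitem{HHW} M.~Hamann, T.~Hartmann and D.~Wagner, Hierarchies of predominantly connected communities, \emph{Proc. WADS 2013}, Lecture Notes in Computer Science 8037, Springer, 2013.

\bibitem{GMX} N.~Robertson and P.~D.~Seymour, Graph minors. X. Obstructions to tree-decomposition, \emph{J. Combin. Theory Ser.~B} 52 (1991), 153--190.

\end{thebibliography}

\end{document}
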